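\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Matrix}[1]{\begin{pmatrix}#1\end{pmatrix}}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

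\begin{document}

\title[$p$-Adic sums of Hauptmoduln and the primes of the monster]
{$p$-Adic Sums of Hauptmoduln\\ and the Primes of the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(n)$ be the coefficients of the $j$-function. We prove that a prime $p$ divides the order of the monster if and only if the $p$-adic sums $\sum_k(-p)^kc(p^kn)$ are all algebraic. In that case they are character values of the monster, and otherwise a positive proportion of them are transcendental. The same sums, formed from the McKay--Thompson series of an element $g$, detect whether $g$ commutes with an element of class $pA$. Both results come from a dichotomy for modular functions of any level prime to $p$: the summed series either is modular or has many transcendental coefficients. We also answer a question of Chen, Marks and Tyler by deriving from the monster itself the congruences that they observed on centralizers of $pA$-pure subgroups.
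\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:intro}

The coefficients of
\[
J(\tau)=j(\tau)-744=\sum_{n\ge-1}c(n)q^n=q^{-1}+196884q+21493760q^2+\cdots
\]
satisfy the identities
\begin{align*}
4372&=196884-2\cdot21493760+4\cdot20245856256-8c(8)+\cdots&&\text{in }\Z_2,\\
783&=196884-3\cdot864299970+9c(9)-\cdots&&\text{in }\Z_3,\\
1&=196884-71c(71)+71^2c(71^2)-\cdots&&\text{in }\Z_{71}.
\end{align*}
The integers on the left are character values of the monster $\M$. Recall that $\M$ acts on the module $V^\natural=\bigoplus V^\natural_n$ of Frenkel--Lepowsky--Meurman \cite{FLM}, whose graded dimension is $J$. As Conway and Norton conjectured \cite{CN} and Borcherds proved \cite{Borcherds}, each \emph{McKay--Thompson series} $\mt_g=\sum\tr(g|V^\natural_n)q^n$ is the Hauptmodul of a genus zero group. For an element $a$ of class $pA$, a compression formula of Conway and Norton reads
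\begin{equation}\label{eq:intro}
\mt_a+p\,\mt_a|U_p=J,\qquad\text{where}\quad\Big(\sum b(n)q^n\Big)\Big|U_p=\sum b(pn)q^n.
\end{equation}
Solving for $\mt_a$ by a geometric series gives the identities above.

The series on the right converge for every prime, whether or not the monster has an element of that order. Their terms have been studied since Lehner \cite{Lehner1,Lehner2} and Atkin \cite{Atkin} showed that $J|U_p^k\to0$ for $p\le11$. Chen, Marks and Tyler \cite{CMT} carried this study over to all of the $\mt_g$, and asked how the behavior of the iterates $\mt_g|U_p^k$ reflects the group structure of $\M$. We show that a great deal of this structure can be read off from the arithmetic nature of a sum of the iterates. Fix a prime $p$. For a $q$-series $F$ with $p$-adically bounded coefficients and a sign $\e=\pm1$, put
\begin{equation}\label{eq:sum}
F^\e=\sum_{k=0}^\infty(-\e p)^k\,F|U_p^k.
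\end{equation}
Our first result characterizes the prime divisors of $\#\M$.

\begin{Theorem}\label{thm:ogg}
For a prime $p$ and $n\ge1$, let $c_p^+(n)=\sum_{k\ge0}(-p)^kc(p^kn)\in\Z_p$.
\begin{enumerate}[$(a)$]
\item If $p$ divides $\#\M$, then $c_p^+(n)$ is the trace on $V_n^\natural$ of an element of class $pA$.
\item If $p$ does not divide $\#\M$, then $c_p^+(n)$ is transcendental for a set of $n$ of positive lower density. This set contains some $n\le(p+1)/12$, and it contains $n=1$ when $X_0(p)/W_p$ has genus one.
\end{enumerate}
\end{Theorem}

For example, $196884-37c(37)+37^2c(37^2)-\cdots$ is a transcendental element of $\Z_{37}$. Part~(a) restates \eqref{eq:intro}, and the content of the theorem is part (b).

Ogg \cite{Ogg} observed that $p$ divides $\#\M$ exactly when $X_0(p)/W_p$ has genus zero. Duncan--Ono \cite{DO} and Duncan--Swisher \cite{DS} used \eqref{eq:intro} modulo powers of $p$ to connect these primes, and their exponents in $\#\M$, with supersingular elliptic curves. The closest archimedean counterpart of Theorem~\ref{thm:ogg} is due to Duncan and Frenkel \cite{DF}, who showed that the normalized Rademacher sum of a group is invariant precisely when the group has genus zero. Here the sum \eqref{eq:sum} takes the place of the Rademacher sum, and no group is needed to write it down.

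Our second result shows that the same sums detect commuting elements. We call an element of order $p$ \emph{Fricke} if its McKay--Thompson series is the Hauptmodul of $\G_0(p){+}$. Equivalently, it or its inverse lies in the class $pA$. The notation $n|h$ is recalled in Section~\ref{ssec:groups}.

\begin{Theorem}\label{thm:centralizer}
Let $g\in\M$ have order $n$ and a group of type $n|h$, and let $p\nmid n$ be prime. If $p\equiv1\pmod h$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item All coefficients of $\mt_g^+$ are algebraic.
\item All coefficients of $\mt_g^+$ lie in $\Z$.
\item Some element with McKay--Thompson series $\mt_g$ commutes with a Fricke element of order $p$.
\end{enumerate}
If $p\not\equiv1\pmod h$, then $(iii)$ is false.
\end{Theorem}

The congruence on $p$ is automatic for $h\le2$. In (iii) one may take the element to be $g$ itself unless $n=27$, where two classes that are not inverse to each other share a series. Both theorems rest on the next one, in which the level and the genus are arbitrary.

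\begin{Theorem}\label{thm:dichotomy}
Let $p\nmid N$, let $\e=\pm1$, and let $F$ be a modular function on $\G_0(N)$ with algebraic coefficients and no poles away from the cusps. Exactly one of the following holds.
\begin{enumerate}[$(a)$]
\item $F^\e$ is the $q$-expansion of such a modular function $H$ on $\G_0(pN)$, and $H|W_p-\e H$ is constant.
\item The $n$-th coefficient of $F^\e$ is transcendental for a set of $n$ of positive lower density.
\end{enumerate}
\end{Theorem}

To prove this, we show that the derivative of $F^\e$ is an algebraic weight two form minus a cusp form with $p$-adic coefficients. Those coefficients are quasi-periods of an abelian variety with toric reduction. The idea of bounding the denominators of a primitive by subtracting a $p$-adic multiple of an Eichler integral comes from work on mock modular forms \cite{GKO,BGK,AGOR}. It was given geometric form by Candelori--Castella \cite{CC} and Griffin \cite{Griffin}. The transcendence statement that we need is due to Bertrand \cite{Bertrand76,Bertrand78} for elliptic curves. We prove it in every dimension by his adaptation of the Schneider--Lang method (see also \cite{Bertrand79}), and claim no novelty for that method.

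Lastly, Chen, Marks and Tyler found by computer that $\mt_g|U_p\equiv0\pmod p$ whenever $g$ centralizes a $pA$-pure subgroup of order $p^2$. They asked for an explanation internal to the monster \cite[Section~5.3]{CMT}. The elementary half of Theorem~\ref{thm:centralizer} supplies one.

\begin{Theorem}\label{thm:pure}
Let $E\le\M$ have order $p^2$, with every nonidentity element Fricke of order $p$. Then $\mt_g|U_p\equiv0\pmod p$ for all $g\in C_\M(E)$.
\end{Theorem}

The paper is organized as follows. Section~\ref{sec:prelim} contains the facts that we need about moonshine groups and traces. In Section~\ref{sec:periods} we attach $p$-adic quasi-periods to de Rham classes and prove their transcendence. In Section~\ref{sec:sums} we express $F^\e$ through these quasi-periods and deduce Theorem~\ref{thm:dichotomy}. Section~\ref{sec:moonshine} gives the applications to the monster, followed by examples and questions that remain open.

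\section{Preliminaries}\label{sec:prelim}

This section has two independent parts. The first describes how the groups of moonshine change when a prime is added to the level. The second lifts the differential of a modular function from level $N$ to level $pN$.

We fix embeddings of $\Qb$ in $\C$ and in $\C_p$, and write $|\cdot|$ for the absolute value of $\C_p$. From now on a \emph{modular function} has algebraic coefficients and has no poles away from the cusps. Its coefficients have bounded denominators.

\subsection{The groups of moonshine}\label{ssec:groups}
Let $h\mid\gcd(n,24)$ and $N=nh$. Let $S$ be a subgroup of the group of exact divisors of $n/h$. The group $\G=\G_0(n|h){+}S\le\PSL_2(\R)$ of \emph{type $n|h$} consists of the classes of the matrices
\[
\Matrix{ae&b/h\\cn&de}\quad\text{of determinant }e,\qquad a,b,c,d\in\Z,\quad e\in S.
\]
It normalizes $\G_0(N)$. Modulo $\G_0(N)$ it is generated by $x=\left(\begin{smallmatrix}1&1/h\\0&1\end{smallmatrix}\right)$, by $y=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$, and by those Atkin--Lehner involutions $W_e\in\G$ of level $N$ for which every prime factor of $e$ divides $n/h$.

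The group $\G$ is \emph{admissible} if it has a character $\lambda$, trivial on $\G_0(N)$ and on these $W_e$, with $\lambda(x)=\mathrm e^{-2\pi\mathrm i/h}$ and $\lambda(y)=\mathrm e^{\pm2\pi\mathrm i/h}$. The sign is $+$ exactly when $n/h\in S$. We write $\G_\lambda=\ker\lambda$. We use the following known facts, which are reviewed in \cite[Sections~2.1 and~4.1]{CMT}.

\begin{enumerate}[(M1)]
\item Each $g\in\M$ of order $n$ has an admissible group $\G$ of type $n|h$, and $\mt_g=q^{-1}+O(q)\in\Z(\!(q)\!)$ is the Hauptmodul of $\G_\lambda$. The group of $g^m$ is $\G_0(n'|h'){+}S'$, where $n'=n/\gcd(n,m)$, $h'=h/\gcd(h,m)$, and $S'$ consists of the $e\in S$ dividing $n'/h'$ \cite{CN,Borcherds}.
\item If the prime $p$ lies in $S$, then $\mt_g+p\,\mt_g|U_p=\mt_{g^p}$ \cite[Section~8]{CN}.
\item The admissible $\G$ for which $\G_\lambda$ has genus zero and $\G_\lambda/\G_0(N)$ has exponent at most $2$ are the $171$ groups of elements of $\M$, together with the three ghosts $\G_0(25)$, $\G_0(49){+}49$ and $\G_0(50){+}50$ \cite{Ferenbaugh,CMS}.
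\end{enumerate}

For a prime $p\nmid n$, set
\[
\G^{(p)}=\G_0(pn|h){+}S,\qquad\G'=\G_0(pn|h){+}(S\cup pS)=\big\langle\G^{(p)},W_p\big\rangle.
\]
The generator $y$ of $\G$ is replaced by $y^p$ in these groups. By \cite{Ferenbaugh} (see \cite[Section~2.3]{CMT}), the inclusion $\G^{(p)}\subset\G$ induces an isomorphism
\begin{equation}\label{eq:iso}
\G^{(p)}/\G_0(pN)\cong\G/\G_0(N).
\end{equation}

\begin{Lemma}\label{lem:admissible}
Let $\G$ be admissible and $p\nmid n$. Then $\G'$ is admissible if and only if $p\equiv1\pmod h$. In that case its character $\lambda'$ satisfies
\[
\G'_{\lambda'}/\G_0(pN)\cong\big(\G_\lambda/\G_0(N)\big)\times\langle W_p\rangle,
\]
where the first factor is embedded by \eqref{eq:iso}.
\end{Lemma}

\begin{proof}
Take $W_p=\left(\begin{smallmatrix}p&b\\pN&pd\end{smallmatrix}\right)$ with $pd-Nb=1$. Then
\[
W_pxW_p^{-1}=\Matrix{1-pn&p/h\\-pnN&1+pn},\qquad
W_py^pW_p^{-1}=\Matrix{1+pnbd&-nb^2\\p^2nd^2&1-pnbd}.
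\]
We have $h\mid n$, and $d^2\equiv1\pmod h$ because $h\mid24$. Multiplying these two matrices on the left by $x^{-p}$ and $y^{-p^2}$ respectively therefore gives elements of $\G_0(pN)$. Thus, modulo $\G_0(pN)$, conjugation by $W_p$ raises $x$ and $y^p$ to the $p$-th power. It also fixes each $W_e$.

If $\lambda'$ exists, then $\lambda'(x)=\lambda'(x)^p$, so $p\equiv1\pmod h$. Conversely, suppose $p\equiv1\pmod h$. Since $x^h$ and $y^{ph}$ lie in $\G_0(pN)$, the involution $W_p$ centralizes $\G^{(p)}/\G_0(pN)$. We may then define a character $\lambda'$ to be $\lambda$ on $\G^{(p)}$ and $1$ on $W_p$. It has $\lambda'(y^p)=\lambda(y)$, and $pn/h\in S\cup pS$ exactly when $n/h\in S$. So $\lambda'$ has the required values, and its kernel is as stated.
\end{proof}

\subsection{Traces and principal parts}\label{ssec:traces}
Let $N$ be any positive integer prime to $p$. Put $X=X_0(N)$ and $Y=X_0(pN)$, viewed over $\Qb$. Let $\pi\colon Y\to X$ be the natural projection and $w$ the involution of $Y$ induced by $W_p$. On forms of weight $k$, the trace from $Y$ to $X$ is
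\begin{equation}\label{eq:trace}
\pi_*f=f+p^{1-k/2}(f|_kW_p)|U_p;
\end{equation}
see \cite[Lemme~7]{Serre72} and \cite[Section~2.3]{CMT}. We identify a form $f$ of weight two with the differential $f\,dq/q$. In weight zero, \eqref{eq:trace} says that $1+\e pU_p$ is the trace on the $\e$-eigenspace of $w$. This is the reason for the factor $-\e p$ in \eqref{eq:sum}.

\begin{Lemma}\label{lem:unique}
If $F\in\C_p(\!(q)\!)$ has bounded coefficients, then $F^\e$ is the only Laurent series $G$ with bounded coefficients such that $G+\e p\,G|U_p=F$. If a bounded $G$ satisfies this equation up to an additive constant, then $G-F^\e$ is constant.
\end{Lemma}

\begin{proof}
The operator $pU_p$ has norm less than $1$ for the supremum norm on coefficients. Also, $1+\e pU_p$ multiplies constants by $1+\e p\ne0$.
\end{proof}

By a \emph{principal part} on $Y$ we mean a choice, at each cusp, of a rational function modulo functions regular at that cusp. The maps $w^*$ and $\pi_*$ act on principal parts. Each cusp of $X$ has two preimages in $Y$, one unramified and one of ramification index $p$, and $w$ exchanges the two kinds of cusp. The cusp $\infty$ of $Y$ is unramified.

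\begin{Lemma}\label{lem:lift}
Let $F$ be a modular function on $\G_0(N)$ and let $\e=\pm1$.
\begin{enumerate}[$(a)$]
\item There is a unique principal part $P$ on $Y$ such that $w^*P=\e P$ and $\pi_*P$ is the principal part of $F$. If the poles of $F$ are simple, then $P$ agrees with $\pi^*F$ at the unramified cusps.
\item There is a differential $\omega_0$ on $Y$ over $\Qb$, regular away from the cusps and with zero residues, such that $w^*\omega_0=\e\omega_0$ and $\pi_*\omega_0=dF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A principal part with $w^*P=\e P$ is determined by its restriction $P'$ to the unramified cusps, and $P'$ is arbitrary. Regard $P'$ as a principal part on $X$. Then $\pi_*P=(1+\nu)P'$, where $\nu$ is the contribution of the ramified cusps. The trace from a ramified cusp takes a pole of order $m$ to one of order at most $\lfloor m/p\rfloor$. Hence $\nu$ is locally nilpotent and kills simple poles, which proves (a).

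The residues of $dP$ vanish, so by Riemann--Roch there is a differential $\omega$ with polar part $dP$ and no other poles. Replacing it by $(\omega+\e w^*\omega)/2$, we may assume $w^*\omega=\e\omega$. The differential $\pi_*\omega-dF$ is holomorphic. For a cusp form $b$ of weight two on $X$ we have
\[
\pi_*(\pi^*b+\e w^*\pi^*b)=b|(p+1+\e T_p).
\]
The operator on the right is invertible, since the complex eigenvalues of $T_p$ have absolute value at most $2\sqrt p<p+1$. Subtracting a suitable $\pi^*b+\e w^*\pi^*b$ from $\omega$ gives $\omega_0$.
\end{proof}

\section{$p$-adic quasi-periods}\label{sec:periods}

In this section $A$ is an abelian variety over $\Qb$ of dimension $d\ge1$ whose reduction at the chosen place above $p$ is purely toric. We first correct a differential of the second kind on $A$ by an invariant differential, so that it becomes exact on the uniformizing torus. We then prove that the correction is transcendental unless the class was holomorphic to begin with.

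We use the standard theory of uniformization \cite[Chapter~6]{FvdP}. There is an isomorphism $A^\an_{\C_p}\cong\T/\Lambda$, where $\T=(\mathbb G_m^\an)^d$ has coordinates $u=(u_1,\dots,u_d)$ and $\log|\cdot|$ maps $\Lambda$ isomorphically onto a full lattice in $\R^d$. The pullback to $\T$ of an effective divisor on $A$ is the divisor of an analytic function, called a \emph{theta function}. Units on $\T$ are constant multiples of monomials, so a theta function $\theta$ satisfies
\begin{equation}\label{eq:theta}
\theta(\ell u)=c_\ell u^{m_\ell}\theta(u)\qquad(\ell\in\Lambda)
\end{equation}
for some $c_\ell\in\C_p^\times$ and $m_\ell\in\Z^d$. We use the same symbols for objects on $A$ and their pullbacks to $\T$. Elements of $\Lie A$ act as invariant derivations, which on $\T$ are $\C_p$-linear combinations of the $u_i\,\partial/\partial u_i$.

\subsection{Analytic functions on the torus}
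An analytic function on $\T$ is an everywhere convergent Laurent series $\Psi=\sum a_mu^m$. For $\rho\ge0$ put
\[
\|\Psi\|_\rho=\max_m|a_m|\,\mathrm e^{\rho\|m\|},
\]
where $\|m\|$ is the $\ell^1$-norm on $\Z^d$. This is the supremum of $|\Psi|$ on the region $\T(\rho)$ where $\mathrm e^{-\rho}\le|u_i|\le\mathrm e^\rho$ for all $i$.

\begin{Lemma}\label{lem:analytic}
\begin{enumerate}[$(a)$]
\item For a theta function $\theta$ there is a constant $C$ with $\log\|\theta\|_\rho\le C(1+\rho^2)$ for all $\rho\ge0$.
\item If $\Psi$ is analytic on $\T$ and vanishes to order at least $s$ at the identity $1$, then
\[
\|\Psi\|_0\le\mathrm e^{-\rho s/(d+1)}\|\Psi\|_\rho.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a basis of $\Lambda$. A point of $\T(\rho)$ can be moved into a fixed region $\T(\rho_0)$ by $O(1+\rho)$ multiplications by basis elements and their inverses. The intermediate points lie in $\T(O(1+\rho))$, so by \eqref{eq:theta} each step changes $\log|\theta|$ by $O(1+\rho)$. This gives (a).

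For (b), scale so that $\|\Psi\|_0=1$, and let $t$ be the largest value of $\|m\|$ with $|a_m|=1$. The Taylor coefficients of $\Psi$ in the variables $u_i-1$ are the sums $\sum_ma_m\prod_i\binom{m_i}{k_i}$. Hence the reduction $\overline\Psi$, a nonzero Laurent polynomial over the residue field, also vanishes to order at least $s$ at~$1$. Now $(u_1\cdots u_d)^t\overline\Psi$ is a polynomial of degree at most $(d+1)t$, so $s\le(d+1)t$. Finally $\|\Psi\|_\rho\ge\mathrm e^{\rho t}$.
\end{proof}

\subsection{Differentials of the second kind}\label{ssec:second}
Choose an ample effective divisor $D$ on $A$ over $\Qb$ with $0\notin D$. Let $\theta$ be a theta function for $D$ with $\theta(1)=1$, and let $f_i$ be local equations for $D$ on an affine cover $(A_i)$. The map
\begin{equation}\label{eq:polarization}
\Lie A\longrightarrow H^1(A,\mathcal O),\qquad v\longmapsto\Big[\frac{vf_i}{f_i}-\frac{vf_j}{f_j}\Big]
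\end{equation}
is, up to sign, the differential of the polarization attached to $D$. It is therefore an isomorphism.

Let $\xi\in H^1_\dR(A/\Qb)$, and let $v\in\Lie A$ correspond to the image of $\xi$ in $H^1(A,\mathcal O)$. Thus $v=0$ exactly when $\xi$ is the class of a holomorphic differential. We can represent $\xi$ by a \v Cech--de Rham cocycle whose function part is the cocycle in \eqref{eq:polarization}. Its remaining part consists of closed regular one-forms $\alpha_i$ on $A_i$, and the forms
\[
\alpha=\alpha_i-d(vf_i/f_i)
\]
agree on overlaps. The resulting rational one-form $\alpha$ is defined over $\Qb$, is regular on $A\setminus D$, and represents $\xi$ there.

Now consider the meromorphic function $Z=-v\theta/\theta$ on $\T$. By \eqref{eq:theta}, each difference $Z(\ell u)-Z(u)$ is constant. Since $Z+vf_i/f_i$ is analytic above $A_i$, the form $\alpha-dZ$ is holomorphic and $\Lambda$-invariant. By GAGA it comes from an invariant differential $\beta\in H^0(A,\Omega^1)\otimes\C_p$. We have obtained
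\begin{equation}\label{eq:dZ}
dZ=\alpha-\beta.
\end{equation}
When $d=1$, the function $Z$ is the analogue of the Weierstrass $\zeta$-function made periodic along one period, and $\beta$ is the analogue of the ratio of quasi-period to period.

\subsection{Transcendence}

\begin{Proposition}\label{prop:transcendence}
If $v\ne0$, then $\beta$ is not defined over $\Qb$.
\end{Proposition}

\begin{proof}
Put $z=Z-Z(1)$. We first note that $z$ is transcendental over $\C_p(A)$. If $Z$ were $\Lambda$-invariant, it would be a rational function on $A$. The regular functions $Z+vf_i/f_i$ would then exhibit the cocycle in \eqref{eq:polarization} as a coboundary, forcing $v=0$. So some $\ell\in\Lambda$ sends $z$ to $z+c$ with $c\ne0$. A polynomial over $\C_p(A)$ vanishing at $z$ would vanish at $z+kc$ for all $k\in\Z$, and hence is zero.

Suppose that $\beta$ is algebraic, and choose a number field $K$ over which $A$, $D$, $\alpha$ and $\beta$ are defined. Let $x_1,\dots,x_r$ generate the coordinate ring of the affine variety $A\setminus D$ over $K$, with $x_1,\dots,x_d$ algebraically independent. Let $\partial_1,\dots,\partial_d$ be a $K$-basis of $\Lie A$. By \eqref{eq:dZ}, these commuting derivations preserve $K[x_1,\dots,x_r,z]$. All elements of this ring take values in $K$ at the identity. Below, $L$ is a large integer and $C_1,C_2,\dots$ are positive constants independent of $L$.

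\smallskip\noindent\emph{Step 1: the auxiliary function.}
Consider the $L^{d+1}$ monomials
\[
M=x_1^{a_1}\cdots x_d^{a_d}z^{a_{d+1}},\qquad0\le a_i<L,
\]
which are linearly independent. Fix polynomial expressions in $x_1,\dots,x_r$ for the $\partial_ix_j$ and $\partial_iz$. Applying $\partial_i$ to a polynomial of degree $k$ raises the degree by $O(1)$ and introduces a fixed denominator. It multiplies the sum of the absolute values of the coefficients by $O(k)$ in each complex embedding. Consequently there is a fixed positive integer $\delta$ with the following property. If $s\ge L$ and $\|\mu\|\le s$, then
\begin{equation}\label{eq:size}
\delta^s\,(\partial^\mu M)(1)\text{ is an integer of $K$ with all conjugates at most }\exp(C_1s\log s).
\end{equation}

Set $s_0=\big\lfloor(L^{d+1}/(2[K:\Q]))^{1/d}\big\rfloor$, which exceeds $L$ when $L$ is large. Vanishing to order $s_0$ at $1$ imposes at most $s_0^d$ linear conditions over $K$, and so at most $L^{d+1}/2$ over $\Q$. By Siegel's lemma there is a nonzero $\Z$-linear combination $\Phi$ of the monomials $M$ that satisfies these conditions, with coefficients at most $\exp(C_2s_0\log s_0)$. Let $s\ge s_0$ be the exact order of $\Phi$ at $1$. Choose $\mu$ with $\|\mu\|=s$ and $\gamma=(\partial^\mu\Phi)(1)\ne0$. Note that
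\begin{equation}\label{eq:Ls}
L\le C_3s^{d/(d+1)}.
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound.}
By \eqref{eq:size}, $\delta^s\gamma$ is a nonzero algebraic integer whose conjugates are at most $\exp(C_4s\log s)$. It divides its norm, which is a nonzero rational integer. Hence its $p$-adic absolute value is at least the reciprocal of the size of that norm, and
\begin{equation}\label{eq:lower}
\log|\gamma|\ge-C_5s\log s.
\end{equation}

\smallskip\noindent\emph{Step 3: an upper bound.}
Fix $k\ge1$ such that the $\theta^kx_i$ with $i\le d$ are analytic on $\T$. These are again theta functions. The function $\theta z=-v\theta-Z(1)\theta$ is analytic too, and $\|\theta z\|_\rho\le C_6\|\theta\|_\rho$. Now $\Psi=\theta^{(dk+1)L}\Phi$ is a $\Z$-linear combination of products of at most $(dk+1)L$ of the functions $\theta$, $\theta^kx_i$, $\theta z$. By Lemma~\ref{lem:analytic}(a) and the ultrametric inequality,
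\[
\log\|\Psi\|_\rho\le C_7L(1+\rho^2).
\]
Since $\theta(1)=1$, the function $\Psi$ has order $s$ at $1$ and $(\partial^\mu\Psi)(1)=\gamma$. Each $\partial_i$ is bounded for $\|\cdot\|_0$, so Lemma~\ref{lem:analytic}(b) gives
\[
\log|\gamma|\le C_8s+\log\|\Psi\|_0\le C_8s-\frac{\rho s}{d+1}+C_7L(1+\rho^2).
\]
Take $\rho=(\log s)^2$. By \eqref{eq:Ls}, the right-hand side is $-s(\log s)^2/(d+1)+O(s)$. This contradicts \eqref{eq:lower} for large $L$.
\end{proof}

\section{$p$-adic sums of modular functions}\label{sec:sums}

We now return to the notation of Section~\ref{ssec:traces} and prove Theorem~\ref{thm:dichotomy}. The main step identifies $F^\e$, up to a rational function and a constant, with the restriction of the function $Z$ to the Tate disc of~$Y$.

\subsection{Bounded $q$-expansions}
Let $B$ be the disc $|q|<1$ over $\C_p$. The Tate curve defines a map $\iota\colon B\to Y^\an$ with $\iota(0)=\infty$, and pullback along $\iota$ is $q$-expansion. The map $\iota$ is injective because $j\circ\iota$ is, and $\iota(q)$ is not a cusp for $q\ne0$. Let $\mathcal B$ be the ring of meromorphic functions on $B$ that become bounded analytic functions after multiplication by a nonzero polynomial in $q$.

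\begin{Lemma}\label{lem:bounded}
\begin{enumerate}[$(a)$]
\item A meromorphic function on $B$ with finitely many zeros and poles lies in $\mathcal B$. In particular, $\iota^*R\in\mathcal B$ for every rational function $R$ on $Y$.
\item If $G\in\mathcal B$ has no poles in $B\setminus\{0\}$, then its Laurent coefficients are bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
A function as in (a) is a rational function of $q$ times an analytic function without zeros. The Newton polygon of the latter shows that its absolute value is constant. For (b), we may multiply by a power of $q$ and assume that $G$ is analytic. Let $Q\ne0$ be a polynomial with $QG$ bounded. The Gauss norm of radius $t<1$ is multiplicative, and that of $Q$ is bounded below as $t\to1$. Hence that of $G$ is bounded above.
\end{proof}

\subsection{The derivative of the sum}
Put
\[
\mathcal S^\e=\{b\in H^0(Y,\Omega^1):\pi_*b=0,\ w^*b=\e b\}.
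\]
This $\Qb$-vector space is the $\e$-eigenspace of $W_p$ on the $p$-new cusp forms of weight two on $\G_0(pN)$. It is spanned by forms $f(m\tau)$, with $f$ a newform whose level is exactly divisible by $p$ \cite{AL}.

\begin{Proposition}\label{prop:structure}
Let $F$ be a modular function on $\G_0(N)$, and let $\omega_0=f_0\,dq/q$ be as in Lemma~{\rm\ref{lem:lift}}. If alternative $(a)$ of Theorem~{\rm\ref{thm:dichotomy}} fails, then
\begin{equation}\label{eq:structure}
q\frac{d}{dq}F^\e=f_0-b
\end{equation}
for some $b\in\mathcal S^\e\otimes\C_p$ that does not lie in $\mathcal S^\e$.
\end{Proposition}

\begin{proof}
For any $b\in\mathcal S^\e\otimes\C_p$, formula \eqref{eq:trace} shows that $f=f_0-b$ satisfies $f+\e f|U_p=q\,dF/dq$. If $f=q\,dG/dq$ for a Laurent series $G$, then $f|U_p=p\,q\,d(G|U_p)/dq$, and so $G+\e p\,G|U_p-F$ is constant. By Lemma~\ref{lem:unique},
\begin{equation}\label{eq:principle}
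\text{a primitive of $\omega_0-b$ with bounded coefficients differs from $F^\e$ by a constant.}
\end{equation}

Suppose first that the class $[\omega_0]\in H^1_\dR(Y/\Qb)$ is that of a holomorphic differential $b$. The class is killed by $\pi_*$ and by $w^*-\e$, so $b\in\mathcal S^\e$. We have $\omega_0-b=dH$ for a modular function $H$ on $Y$, and $w^*H-\e H$ is constant. By \eqref{eq:principle} we may take $H=F^\e$, the constant term of $F^\e$ being algebraic. This is alternative (a). We may therefore assume that $[\omega_0]$ is not holomorphic.

Let
\[
A=\Jac(Y)\big/\big(\pi^*\Jac(X)+(w-\e)\Jac(Y)\big),
\]
and let $\varphi\colon Y\to A$ be induced by the Abel--Jacobi map with $\varphi(\infty)=0$. Then $\varphi^*$ identifies $H^1_\dR(A)$ with the subspace of $H^1_\dR(Y)$ killed by $\pi_*$ and $w^*-\e$, and it identifies $H^0(A,\Omega^1)$ with $\mathcal S^\e$. So $[\omega_0]=\varphi^*\xi$ for a class $\xi$ that is not holomorphic, and in particular $A\ne0$. The variety $A$ is a quotient of the $p$-new quotient of $J_0(pN)$. It therefore has purely toric reduction at $p$, by Deligne--Rapoport \cite{DR} (see \cite[Section~3]{Ribet}).

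Apply Section~\ref{ssec:second} to $\xi$ to obtain $D$, $\theta$, $v\ne0$, $\alpha$, $Z$ and $\beta$. By Proposition~\ref{prop:transcendence}, the form $b=\varphi^*\beta$ lies in $\mathcal S^\e\otimes\C_p$ but not in $\mathcal S^\e$. It remains to find a bounded primitive of $\omega_0-b$.

The set $\varphi^{-1}(D)$ is finite, as it omits $\infty$. On the affine curve obtained from $Y$ by removing this set and the cusps, $\varphi^*\alpha$ and $\omega_0$ have the same class. Thus $\varphi^*\alpha=\omega_0+dR$ for a rational function $R$. The map $\T\to A^\an$ is a topological covering of Berkovich spaces and $B$ is contractible \cite{Berkovich}, so $\varphi\circ\iota$ lifts to an analytic map $\psi\colon B\to\T$ with $\psi(0)=1$. By \eqref{eq:dZ}, the function
\[
G=Z\circ\psi-\iota^*R=-\frac{(v\theta)\circ\psi}{\theta\circ\psi}-\iota^*R
\]
satisfies $dG=\iota^*(\omega_0-b)$. In particular, $G$ has no poles in $B\setminus\{0\}$.

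Each $u_i\circ\psi$ has no zeros and takes the value $1$ at $0$, so it has absolute value $1$ throughout $B$. Hence $(v\theta)\circ\psi$ is bounded by $\|v\theta\|_0$. The zeros of $\theta\circ\psi$ lie in the finite set $\iota^{-1}\varphi^{-1}(D)$. Lemma~\ref{lem:bounded}(a) now gives $G\in\mathcal B$, and Lemma~\ref{lem:bounded}(b) shows that its coefficients are bounded. Equation \eqref{eq:structure} follows from \eqref{eq:principle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The two alternatives exclude each other. Suppose that (a) fails, and take $b$ as in Proposition~\ref{prop:structure}. Some coordinate of $b$ in a basis of $\mathcal S^\e$ is transcendental. So there is a $\Qb$-linear map $\kappa\colon\C_p\to\Qb$ with $\kappa(1)=0$ such that
\[
b_\kappa=(1\otimes\kappa)(b)=\sum_{n\ge1}b_\kappa(n)q^n
\]
is a nonzero element of $\mathcal S^\e$. Write $F^\e=\sum a^\e(n)q^n$. Applying $\kappa$ to the coefficients of \eqref{eq:structure} gives $n\,\kappa(a^\e(n))=-b_\kappa(n)$. Therefore
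\begin{equation}\label{eq:detect}
b_\kappa(n)\ne0\quad\Longrightarrow\quad a^\e(n)\text{ is transcendental}.
\end{equation}

Serre proved that a cusp form of weight at least two has nonzero coefficients on a set of positive lower density, unless it is a linear combination of forms $f(m\tau)$ with $f$ a CM newform \cite[Th\'eor\`eme~17]{Serre81}. The newforms that contribute to $\mathcal S^\e$ have toric reduction at $p$, so none of them has CM. Serre's theorem thus applies to $b_\kappa$, and (b) follows.
\end{proof}

\section{Moonshine}\label{sec:moonshine}

We finish by applying Theorem~\ref{thm:dichotomy} to McKay--Thompson series. We treat $J$ in Section~\ref{ssec:order}, general elements in Section~\ref{ssec:commuting}, and pure subgroups in Section~\ref{ssec:pure}.

\subsection{The order of the monster}\label{ssec:order}

\begin{proof}[Proof of Theorem~\ref{thm:ogg}]
Part (a) follows from \eqref{eq:intro} and Lemma~\ref{lem:unique}. For (b), suppose that $J^+$ is a modular function $H$ as in Theorem~\ref{thm:dichotomy}(a). The constant $w^*H-H$ is zero because $w$ is an involution. So $H=q^{-1}+O(q)$ is a function on $X_0(p)/W_p$ with a single simple pole, and this curve has genus zero. By Ogg's theorem \cite{Ogg}, $p$ divides $\#\M$.

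Hence alternative (b) of Theorem~\ref{thm:dichotomy} holds for $p\nmid\#\M$. The form $b_\kappa$ in \eqref{eq:detect} is an eigenform of $W_p$, so it vanishes to the same order $n$ at both cusps. The valence formula gives $2n\le(p+1)/6$. If $X_0(p)/W_p$ has genus one, then $b_\kappa$ is a multiple of a newform, and $n=1$.
\end{proof}

The opposite sign detects the primes for which $\G_0(p)$ itself occurs in moonshine.

\begin{Proposition}\label{prop:minus}
The sums $\sum_{k\ge0}p^kc(p^kn)$ are algebraic for all $n\ge1$ if and only if $p\in\{2,3,5,7,13\}$.
\end{Proposition}

\begin{proof}
These are the primes for which $X_0(p)$ has genus zero. For them, let $t$ be the Hauptmodul of $X_0(p)$. Then $\pi_*(t-w^*t)$ is $J$ plus a constant. By \eqref{eq:trace} and Lemma~\ref{lem:unique}, $J^-$ is $t-w^*t$ plus a constant.

Conversely, if the sums are algebraic, then $J^-$ is a modular function $H$ with $w^*H+H$ constant. For $b=\sum b(n)q^n\in\mathcal S^-$, the differential $Hb\,dq/q$ has residue $b(1)$ at each of the two cusps. Hence $b(1)=0$. As $\mathcal S^-$ has a basis of newforms, it is zero, and so $X_0(p)$ and $X_0(p)/W_p$ have the same genus. Since $W_p$ fixes $\mathrm i/\sqrt p$, the Riemann--Hurwitz formula forces this genus to be zero.
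\end{proof}

\subsection{Commuting elements}\label{ssec:commuting}
Let $g\in\M$ have order $n$ and group $\G=\G_0(n|h){+}S$. Let $p\nmid n$, put $N=nh$, and let $\G'$ be as in Section~\ref{ssec:groups}.

\begin{Lemma}\label{lem:commute}
If $g$ commutes with a Fricke element $a$ of order $p$, then $p\equiv1\pmod h$ and $\mt_{ga}=\mt_g^+$. In particular, $\mt_{ga}$ does not depend on $a$.
\end{Lemma}

\begin{proof}
Let $\G_0(pn|h_1){+}S_1$ be the group of $ga$. The element $(ga)^n=a^n$ is Fricke, so (M1) gives $h_1\mid n$ and $p\in S_1$. The element $(ga)^p=g^p$ has group $\G$, so $h_1=h$ and $S_1=S\cup pS$. Thus $ga$ has group $\G'$, and Lemma~\ref{lem:admissible} gives $p\equiv1\pmod h$. By (M2) we have $\mt_{ga}+p\,\mt_{ga}|U_p=\mt_g$, and Lemma~\ref{lem:unique} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralizer}]
Lemma~\ref{lem:commute} gives the last assertion and shows that (iii) implies (ii). Clearly (ii) implies (i). So assume (i) and $p\equiv1\pmod h$. By Theorem~\ref{thm:dichotomy}, $\mt_g^+$ is a modular function $H$ on $Y=X_0(pN)$, and $w^*H=H$ as before. By \eqref{eq:trace} we have $\pi_*H=\mt_g$. The principal part of $H$ is therefore the $P$ of Lemma~\ref{lem:lift}(a).

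The finite group $\Sigma=\G_\lambda/\G_0(N)$ acts on $X$ and fixes $\mt_g$. By \eqref{eq:iso} and Lemma~\ref{lem:admissible}, it also acts on $Y$, compatibly with $\pi$ and commuting with $w$. The uniqueness of $P$ gives $\sigma^*P=P$ for $\sigma\in\Sigma$. So $\sigma^*H-H$ is constant, and it vanishes because $\sigma$ has finite order. Hence $H$ is invariant under $\G'_{\lambda'}$.

The poles of $\mt_g$ on $X$ are simple and form the $\Sigma$-orbit of $\infty$. By Lemma~\ref{lem:lift}(a), the poles of $H$ are simple and form the orbit of $\infty$ under $\Sigma\times\langle w\rangle$. Thus $H$ has degree one on the quotient curve, and $\G'_{\lambda'}$ has genus zero. By (M3) the group $\Sigma$ has exponent at most $2$, so the same is true of $\Sigma\times\langle w\rangle$. Moreover $\G'$ is not a ghost, because $S\cup pS$ contains a prime. A second application of (M3) shows that $\G'$ is the group of an element $g'\in\M$ of order $pn$. By (M1), $(g')^p$ has McKay--Thompson series $\mt_g$ and $(g')^n$ is Fricke of order $p$. These two elements commute, which proves (iii).
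\end{proof}

Table~\ref{tbl:examples} gives some cases of the theorem, read off from the list of groups in \cite{CN}. In each row the primes listed are exactly the prime divisors of the order of the sporadic group shown that satisfy $p\nmid n$ and $p\equiv1\pmod h$. For every other prime satisfying these two conditions, a positive proportion of the coefficients of $\mt_g^+$ are transcendental.

\begin{table}[ht]\centering
\begin{tabular}{c|c|l|c}
Class of $g$&Group&Primes with $\mt_g^+$ algebraic&Sporadic group\\\hline
2A&$2{+}$&$3,5,7,11,13,17,19,23,31,47$&$\mathbb B$\\
2B&$2$&$3,5,7,11,23$&$M_{24}$\\
3A&$3{+}$&$2,5,7,11,13,17,23,29$&$Fi_{24}'$\\
3C&$3|3$&$7,13,19,31$&$Th$\\
5A&$5{+}$&$2,3,7,11,19$&$HN$\\
7A&$7{+}$&$2,3,5,17$&$He$
\end{tabular}
\medskip
\caption{Algebraic $p$-adic sums among the primes $p\nmid n$ with $p\equiv1\pmod h$.}\label{tbl:examples}
\end{table}

\begin{Remark}
The condition $p\equiv1\pmod h$ cannot be dropped. Take $g$ in class 3C and $p=2$, and put $t=\eta(3\tau)^8/\eta(6\tau)^8$. By \cite[Sections~4.1 and~4.3]{CMT} we have $\mt_g=t-4t|U_2^2$ and $t|U_2=-8/t$. So $\mt_g^+=t+16/t$ has integer coefficients, although $g$ commutes with no Fricke involution.
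\end{Remark}

\subsection{Pure subgroups}\label{ssec:pure}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The prime-to-$p$ part of $g$ centralizes $E$, and its McKay--Thompson series is congruent to $\mt_g$ modulo $p$. We may therefore assume that $g$ has order prime to $p$. By Lemma~\ref{lem:commute},
\[
\mt_g+(p^2-1)\mt_g^+=\sum_{a\in E}\mt_{ga}=p^2\sum_n\tr\big(g\big|(V_n^\natural)^E\big)q^n.
\]
The traces on the right are algebraic integers and are rational, so $\mt_g\equiv\mt_g^+\pmod{p^2}$. On the other hand, \eqref{eq:sum} gives $\mt_g^+\equiv\mt_g-p\,\mt_g|U_p\pmod{p^2}$. Comparing the two congruences proves the theorem.
\end{proof}

In the language of \cite{CMT}, this says that $V^\natural$ is a weakly $p$-adic moonshine module for $C_\M(E)$. It also explains why their list of such centralizers stops at $11$. Serre showed that $J|U_p\not\equiv0\pmod p$ for $p\ge13$ \cite{Serre76}, so no subgroup $E$ as in Theorem~\ref{thm:pure} exists for these primes.

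Two limitations of our results suggest further problems. First, when $X_0(p)/W_p$ has genus at least two, we have not shown that the single sum $c_p^+(1)$ is transcendental. More precisely, \eqref{eq:structure} shows that the $c_p^+(n)$ span a subspace of $\C_p/\Qb$ of dimension at most this genus, and we have proved only that the subspace is nonzero. Is its dimension always equal to the genus? Second, we pass from algebraicity to group elements through the known list of moonshine groups. A construction of an automorphism of $V^\natural$ directly from the integrality of $J^+$ would give a new explanation of Ogg's observation.

\end{document}
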